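# The Equivalence Problem for the Graph Transformation Language UnCAL: Finite Test Sets and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies whether one can decide that two structurally recursive programs of UnCAL compute the same transformation. Hamana, Matsuda and Asada axiomatised the bisimilarity of individual UnCAL graphs. Optimising or verifying a program requires equations that hold for every input graph.

We prove that equivalence is decidable for *productive* programs, those in which every cycle of recursive calls emits an edge. Clauses may use union, copying and cycles, and inputs may be cyclic and of unbounded degree. The algorithm computes a finite test set in doubly exponential time, and in exponential time when all calls are guarded. Without productivity, we prove that equivalence is $\Pi^0_1$-complete, both on finite trees and on finite graphs. Hence the algebra of UnCAL graphs has no effective complete extension to all UnCAL programs.

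## 1. Introduction

UnCAL is the calculus behind the graph query language UnQL of Buneman, Fernandez and Suciu (2000). Its data are rooted, edge-labelled graphs modulo bisimulation. Its programs are structural recursions, which terminate even on cyclic inputs. It later became a basis for bidirectional graph transformation (Hidaka et al. 2010).

Hamana, Matsuda and Asada (2015) gave equational axioms that are complete for the bisimilarity of UnCAL graphs. They also characterised structural recursion by a universal property, from which the fusion law follows. Given programs $F$, $G$ and one input $t$, their logic proves $F(t)=G(t)$ whenever it is true.

### 1.1. Why equivalence of programs? From one graph to all graphs

An optimiser that replaces $F$ by $G$ needs $F(t)=G(t)$ for *all* $t$. So does the verification of a round-trip law $G(F(t))=t$. Fusion proves some equations of this kind, and it is natural to ask for all of them:

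> *Is there a complete and effective method for reasoning about structural recursion on graphs?*

We answer this question with two theorems. A *query* is a structural recursion followed by a fixed graph context. It is *productive* if no function calls itself, directly or indirectly, without emitting an edge. Its *lookahead* bounds the number of input edges consumed per output edge. Section 2 gives the exact definitions.

**Theorem A.** *Equivalence of productive queries is decidable. For queries of total size $N$ and lookahead $d$, one can compute in time $2^{N^{O(d)}}$ a finite set of trees such that the queries agree on all finite graphs if and only if they agree on this set.*

**Theorem B.** *Equivalence of arbitrary queries is $\Pi^0_1$-complete, both over finite graphs and over finite trees.*

### 1.2. Overview by examples

We write $\ell{:}t$ for an $\ell$-edge above $t$, $\cup$ for union, and $\{s,t\}$ for $s\cup t$. Every structurally recursive function preserves $\cup$ and the empty graph $\{\}$. Omitted clauses return $\{\}$.

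The program
$$f(\ell{:}t)=g(t),\qquad g(\ell{:}t)=\ell{:}f(t)$$
contracts every other edge. It is productive, with lookahead two.

Testing on paths does not suffice. Let $p(\mathsf a{:}t)=\mathsf a{:}\{\}$ and $q(\mathsf b{:}t)=\mathsf b{:}\{\}$. The queries
$$\{\mathsf c{:}\{\},\ \mathsf c{:}(p(t)\cup q(t))\}\quad\text{and}\quad\{\mathsf c{:}\{\},\ \mathsf c{:}p(t),\ \mathsf c{:}q(t)\}$$
agree on every path, but differ on $\{\mathsf a{:}\{\},\mathsf b{:}\{\}\}$.

The main difficulty is that union is idempotent. An output edge coming from one part of the input can be absorbed by an edge coming from an unrelated part. Shrinking a counterexample changes the output at every ancestor, and any of these changes may create an accidental equality. We therefore replace each subtree by a whole family of small alternatives. Taking unions of alternatives restores, at each level, the freedom spent on avoiding accidents.

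Unproductive recursion behaves differently. The clause
$$\mathit{ht}(\ell{:}t)=\mathit{ht}(t)\cup\mathsf a{:}\mathit{ht}(t)$$
computes the height of a tree as a von Neumann numeral, and union acts on numerals as maximum. So UnCAL contains max-plus automata. Cycles in the input spoil this arithmetic, and most of the work for Theorem B goes into making them harmless.

### 1.3. Related work

Buneman et al. (2000) and Hidaka et al. (2011) give sound optimisation rules for UnCAL. Inaba et al. (2011) use monadic second-order logic to check that a transformation maps one schema into another. These works do not decide the equality of two transformations, and we know of no earlier decision procedure for it.

For ordered trees, equivalence is decidable for deterministic top-down transducers (Ésik 1980), even with string outputs (Seidl, Maneth and Kemper 2018). Boiret, Piórkowski and Schmude (2018) treat a class of transducers on unordered forests. None of these output algebras has an idempotent union. Xiao and Sun (2026) prove that equivalence of higher-order recursion schemes is undecidable. Theorem B uses no higher-order recursion.

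In process algebra, the corresponding question is whether two contexts give bisimilar results for every argument (de Simone 1985; Larsen 1986; Rensink 2000). Matching the rules of the two contexts is sound but in general incomplete. If inputs are restricted to paths, the productive case reduces to bisimilarity of pushdown processes, which is decidable (Sénizergues 2005). That reduction does not handle branching inputs.

Our proofs borrow several ideas. Keeping enough alternatives to satisfy disequalities is a standard technique for tree automata with constraints (Bogaert and Tison 1992). Our test set is a representative family in the sense of Monien (1985). The max-plus problem behind Section 4.2 was proved undecidable by Krob (1994), and we follow the counter-machine proof of Almagor, Boker and Kupferman (2011). Lemma 4.3 is a form of Defender's forcing (Jančar and Srba 2008).

### 1.4. Organisation

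Section 2 turns programs into rule systems. Section 3 constructs test sets and proves Theorem A. Section 4 proves Theorem B. Section 5 discusses variations and the limits of the results.

## 2. Structural Recursion and its Rule Systems

This section fixes the semantics and puts it in a form suited to combinatorial arguments.

### 2.1. Values

Let $L$ be a finite nonempty set of labels, given as part of the problem instance. Remark 3.9 treats infinite label sets. A *graph* is a finite rooted graph with edges labelled in $L\cup\{\epsilon\}$. Graphs are identified if they are bisimilar after every path of $\epsilon$-edges followed by an $a$-edge is replaced by a single $a$-edge. We call the equivalence classes *values*.

The *elements* of a value $v$ are the pairs $a{:}w$ such that, after this replacement, the root has an $a$-edge to a node of value $w$. We identify a value with its finite set of elements. Any bisimulation between values is contained in equality.

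Let $\sim_0$ relate all values. Put $v\sim_{r+1}v'$ if each element $a{:}w$ of either value is matched by an element $a{:}w'$ of the other with $w\sim_r w'$. Since graphs are finite, $v=v'$ if and only if $v\sim_r v'$ for all $r$.

The *level* of distinct values $v,v'$ is the largest $r$ with $v\sim_r v'$. One of them then has a *separating element*: an element $a{:}w$ such that the other has no element $a{:}w'$ with $w\sim_r w'$.

### 2.2. Programs

**Definition 2.1.** A *program* consists of function names $f_1,\dots,f_k$ and clauses
$$f_i(\ell{:}t)=e_{i,\ell}[f_1(t),\dots,f_k(t)]\qquad(1\le i\le k,\ \ell\in L).$$
Each $e_{i,\ell}$ is an UnCAL term with output markers $x_1,\dots,x_k$, that is, a finite graph whose nodes may carry these markers. Brackets denote substitution. A *query* is a function $F(t)=s[f_1(t),\dots,f_k(t)]$, where $s$ is another such term. Queries are *equivalent* if they give the same value on every graph.

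In the notation of Hamana et al., $F(t)=s\mathbin{@}\mathsf{srec}(e)(t)$. Their primitive recursion, in which a clause also uses $t$ itself, is covered by adding the function $\mathit{id}(\ell{:}t)=\ell{:}\mathit{id}(t)$. Two queries can always be assumed to share one program.

We use the bulk semantics of Buneman et al. (2000). It respects bisimilarity, so we may assume that the input has no $\epsilon$-edges. The output is built as follows.

1. At each input node $z$, take vertices $x_1,\dots,x_k$ and one copy of $s$ and of every $e_{i,\ell}$.
2. Join each node marked $x_j$ to the vertex $x_j$ at $z$ by an $\epsilon$-edge.
3. For each input edge $z\xrightarrow{\ell}z'$, add an $\epsilon$-edge from $x_i$ at $z$ to the root of $e_{i,\ell}$ at $z'$.

The output root is the root of $s$ at the input root.

**Definition 2.2.** Draw an arrow $i\to j$ if, in some $e_{i,\ell}$, a node marked $x_j$ is reachable from the root by zero or more $\epsilon$-edges. The program is *productive* if these arrows form no cycle. Its *lookahead* $d$ is then the largest number of vertices on a path of arrows.

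Thus $d=1$ means that every recursive call is *guarded*: it occurs below a labelled edge.

### 2.3. Rule systems

**Definition 2.3.** A *rule system of lookahead $d$* has a finite set $Q$ of states and rules $q\xrightarrow{u/a}p$, where $u\in L^*$, $|u|\le d$ and $a\in L$. A rule is *local* if $u$ is empty.

On an input $t$, the system generates the graph with an $a$-edge from $(q,z)$ to $(p,z')$ whenever there are a rule $q\xrightarrow{u/a}p$ and a path $z\xrightarrow{u}z'$. Writing $\mathrm{val}_t(q,z)$ for the value of $(q,z)$, we have
$$\mathrm{val}_t(q,z)=\{\,a{:}\mathrm{val}_t(p,z')\mid q\xrightarrow{u/a}p,\ z\xrightarrow{u}z'\,\}.\tag{1}$$
This value depends only on the part of $t$ reachable from $z$. We denote the root of any input by $o$.

**Lemma 2.4.** *For productive queries $F,G$ of total size $N$ and lookahead $d$, one can construct a rule system with $O(N)$ states, lookahead $d$, and states $q_F,q_G$ such that $F(t)=\mathrm{val}_t(q_F,o)$ and $G(t)=\mathrm{val}_t(q_G,o)$.*

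*Proof.* Take as states the vertices placed at one input node by the bulk semantics. Add $q\xrightarrow{u/a}p$ when $q$ reaches $p$ by $\epsilon$-edges and one final $a$-edge, crossing input edges that spell $u$. Each crossing starts at some $x_i$, and successive crossings are joined by arrows of Definition 2.2. Hence $|u|\le d$. ∎

From now on, a *tree* is a finite tree with edges labelled in $L$.

**Lemma 2.5.** *If two states of a rule system have different root values on some graph, they do so on some tree.*

*Proof.* Suppose that their values on the graph $t$ are not related by $\sim_r$. Let $t'$ be the unfolding of $t$, cut at depth $rd$, and let $\hat z$ be the node of $t$ corresponding to $z$. Induction on $j$ using (1) gives $\mathrm{val}_{t'}(q,z)\sim_j\mathrm{val}_t(q,\hat z)$ whenever $z$ has depth at most $(r-j)d$. Take $j=r$. ∎

## 3. Finite Test Sets for Productive Recursion

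In this section, we construct a finite set $\mathcal T$ of trees and show that it contains a substitute for every tree. Lemma 3.1 will bound the size of $\mathcal T$, and Lemma 3.2 the branching of its members.

### 3.1. Two lemmas on finite sets

The first lemma is a weak form of a theorem of Frankl (1982).

**Lemma 3.1.** *Let $(V_i,W_i)_{1\le i\le m}$ be pairs of sets with $|V_i|\le\alpha$, $|W_i|\le\beta$ and $V_i\cap W_i=\emptyset$. If $V_i\cap W_j\ne\emptyset$ for all $i<j$, then $m\le(\beta+1)^\alpha$.*

*Proof.* We use induction on $\alpha$, the case $\alpha=0$ being immediate. Every $V_i$ with $i<m$ contains some $x\in W_m$. For fixed $x$, the pairs with $x\in V_i$ have $x\notin W_i$. They therefore still satisfy the hypotheses after $x$ is removed from each $V_i$. Thus $m\le1+\beta(\beta+1)^{\alpha-1}\le(\beta+1)^\alpha$. ∎

The second lemma selects logarithmically many members of a family, so that each of several unions either stays the same or avoids a forbidden list.

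**Lemma 3.2 (Thinning).** *Let $I$ be finite, let $C\subseteq I$, and let $|Q|=n\ge1$. Let $X_i(q)$ be a set for each $i\in I$ and $q\in Q$, and put $X_A(q)=\bigcup_{i\in A}X_i(q)$. Let $\mathcal K$ be a family of at most $T\ge1$ sets. There is a set $A$ with $C\subseteq A\subseteq I$ and $|A\setminus C|\le n\log_2(2nT)$ such that*
$$X_A(q)=X_I(q)\quad\text{or}\quad X_A(q)\notin\mathcal K\qquad\text{for every }q\in Q.\tag{2}$$

*Proof.* The set $I$ satisfies (2). Choose an inclusion-minimal $A\supseteq C$ satisfying (2), and put $\delta=1/(2nT)$. We maintain an upward closed family $\mathcal S$ of sets between $C$ and $A$, initially all of them.

Suppose that, for some $q$ and some $X\ne X_A(q)$, at least $\delta|\mathcal S|$ members $A'$ satisfy $X_{A'}(q)=X$. Let $E=\{i\in A\mid X_i(q)\not\subseteq X\}$. These members are disjoint from $E$, so $A'\mapsto A'\cup E$ is injective on them. Moreover, $A'\cup E\in\mathcal S$ and $X_{A'\cup E}(q)=X_A(q)$. Replace $\mathcal S$ by
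$$\{A'\in\mathcal S\mid X_{A'}(q)=X_A(q)\}.$$
This family is upward closed and retains at least a fraction $\delta$ of the old one. Repeat as long as possible.

Each $q$ is used at most once, so at the end $|\mathcal S|\ge\delta^n2^{|A\setminus C|}$. Fewer than $nT\delta|\mathcal S|=|\mathcal S|/2$ members now have $X_{A'}(q)\in\mathcal K\setminus\{X_A(q)\}$ for some $q$. Every other member satisfies (2), and so equals $A$ by minimality. Hence $|\mathcal S|=1$, which gives the bound. ∎

### 3.2. Copies

Fix a rule system of lookahead $d\ge1$. Put $n=|Q|$ and $c=n|L|$. For an integer $B\ge1$, define
$$S=c(B+1)^d,\qquad M=37\cdot2^nS^7,\qquad T=(d+1)M(S+1)^{n+c}.$$
Fix the least $B$ such that
$$B\ge n^2+n\log_2(2nT).\tag{3}$$
The right-hand side is at most a polynomial in $c,d$ times $\log_2(B+1)$. So $B$ exists and is polynomially bounded in $c,d$.

Call a tree *thin* if every node has at most $B$ children. By (1), every value $\mathrm{val}_t(q,z)$ of a thin tree has at most $S$ elements.

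The *crown* of a tree consists of its nodes of depth less than $d$. A *position* is a pair $(q,z)$ with $z$ in the crown, and its depth is that of $z$. The values at positions are the *crown values*. A thin tree has at most $S$ positions.

**Definition 3.3.** Let $t'$ be thin, and let $h$ map its crown to the crown of $t$, preserving the root and labelled edges. For a position $\pi=(q,z)$ of $t'$, put
$$\mathrm{new}(\pi)=\mathrm{val}_{t'}(q,z),\qquad\mathrm{old}(\pi)=\mathrm{val}_t(q,h(z)).$$
We call $(t',h)$ a *copy* of $t$ if, for all positions $\pi,\pi'$,
$$\mathrm{new}(\pi)=\mathrm{new}(\pi')\ \Longrightarrow\ \mathrm{old}(\pi)=\mathrm{old}(\pi').\tag{4}$$
A position is *changed* if its new and old values differ, and its new value is then a *changed value*. The copy *covers* the nodes in the image of $h$. It is a *variant* if $h$ is bijective.

A copy may omit or duplicate branches, and it is unconstrained below the crown. Copies compose. By (4), a copy of a counterexample to equivalence is again a counterexample.

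### 3.3. Construction of the test set

An *extension* of a set $\mathcal T$ of thin trees is a tree whose root has at most $B$ children, each of whose subtrees belongs to $\mathcal T$. The one-node tree is always an extension.

**Proposition 3.4.** *In time $2^{S^{O(1)}}$ one can compute a set $\mathcal T$ of thin trees, stored with shared subtrees, with the following property. For every extension $t$ of $\mathcal T$ and every set $K$ of at most $d^2M$ values, some variant of $t$ in $\mathcal T$ has no changed value in $K$.*

*Proof.* Start with $\mathcal T=\emptyset$. To test an extension $t$, put $R=\emptyset$ and attempt $d^2M+1$ rounds. In each round, find a variant of $t$ in $\mathcal T$ with no changed value in $R$, and add its changed values to $R$.

If all rounds succeed, the sets of changed values found are pairwise disjoint. Any set of at most $d^2M$ values misses one of them, as required. If a round fails, add $t$ to $\mathcal T$ and record the current set as $R_t$. Then $|R_t|\le Sd^2M$, and $R_t$ contains a changed value of every variant of $t$ among the earlier trees. Continue until all extensions pass the test.

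We now bound the number of additions. The *shape* of a tree is the isomorphism type of its crown together with the partition of its positions by value. Thin trees have at most $S^{4S}$ shapes. Consider the added trees of one shape, and identify their positions by fixed isomorphisms. Put
$$V_t=\{(\pi,\mathrm{val}_t(\pi))\}_\pi,\qquad W_t=\{(\pi,v)\mid v\in R_t,\ v\ne\mathrm{val}_t(\pi)\}.$$
These sets are disjoint. Every earlier tree $t'$ of this shape is a variant of $t$, so $V_{t'}$ meets $W_t$. Lemma 3.1 gives
$$|\mathcal T|\le S^{4S}(S^2d^2M+1)^S=2^{O(S^2)}.$$

There are at most $(|L||\mathcal T|+1)^B$ extensions, and at most $S^S$ maps between two crowns. The set $\mathcal T$ is closed under subtrees, so it is stored as an acyclic graph with $|\mathcal T|$ nodes. Values are compared by computing bisimilarity on the graph generated from it and the current extension. The time bound follows. ∎

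### 3.4. Every tree has a copy in the test set

To make the induction work, we also require the copy to cover a given node and to avoid given values.

**Proposition 3.5.** *Let $t$ be any tree and $w$ a node of its crown. Let $K_0,\dots,K_{d-1}$ be sets of values with $|K_j|\le(d-j)M$. Then $t$ has a copy in $\mathcal T$ that covers $w$ and has no changed position of depth $j$ whose new value lies in $K_j$.*

*Proof.* We use induction on the height of $t$. The argument includes the one-node tree, for which no demands arise. Put $K_d=\emptyset$.

For a tree $t'$, let $\mathrm{ext}_{t'}(q)$ be the set of elements of $\mathrm{val}_{t'}(q,o)$ produced in (1) by non-local rules. We say that the node $z'$ in (1) *supplies* the corresponding element. Local rules produce at most $c$ further elements, each of the form $a{:}\mathrm{val}_{t'}(p,o)$.

**Step 1: choosing demands.** We choose a set $D$ of nodes of $t$, called *demands*, at depths $1,\dots,d$. The *core* demands are the following, at most $n^2$ in number.

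- The node $w$, unless it is the root.
- For each pair of states with different root values in $t$, fix a separating element, say of $\mathrm{val}_t(q,o)$. If it lies in $\mathrm{ext}_t(q)$, take a node supplying it.

In addition, for each $q$, demand nodes supplying $\min(|\mathrm{ext}_t(q)|,S+1)$ distinct elements of $\mathrm{ext}_t(q)$. Thus $|D|\le n^2+n(S+1)\le3S^2$.

Each demand $y$ lies in the crown of an immediate subtree $t_y$ of $t$. Let $\ell_y$ label the edge from the root to $t_y$.

**Step 2: building a pool.** For each demand $y$, choose $12\cdot2^nS^4$ copies of $t_y$ in $\mathcal T$ that cover $y$. Choose all these candidates in one sequence. At depth $j$, require the changed values of each candidate to avoid

- the set $K_{j+1}$,
- the $n$ root values of $t$, and
- all crown values of earlier candidates.

The last two items contain at most $n+36\cdot2^nS^7\le M$ values. So the induction hypothesis permits every choice.

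A candidate for $y$ will be attached below a new root by an $\ell_y$-edge. Its *type* is the set of states $q$ for which it then supplies an element of $\mathrm{ext}(q)$ from a changed position. There are at most $2^n$ types. For each demand, retain $12S^4$ candidates of one type.

Scan the retained candidates from last to first. Select a candidate if it has not been discarded and fewer than $S+1$ have been selected for its demand. On selecting it, discard every earlier candidate that has a changed value among the selected candidate's crown values.

By construction, any value is a changed value of at most one candidate. Each selection therefore discards at most $S$ candidates, and at most $|D|(S+1)S\le6S^4$ are discarded altogether. Hence every demand receives $S+1$ selected copies. These form the *pool* $I$, which has the following property.

> **(Separation)** A changed value of a pool member is neither a crown value of another member nor a root value of $t$.

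For $A\subseteq I$, let $t_A$ be the tree obtained by attaching the members of $A$ below a new root. We claim that, for every $q$,
$$\mathrm{ext}_{t_I}(q)=\mathrm{ext}_t(q)\quad\text{or}\quad|\mathrm{ext}_{t_I}(q)|>S.\tag{5}$$
Suppose some member supplies an element for $q$ from a changed position. Then all $S+1$ members for the same demand do so, since they have the same type. These elements are distinct by separation. Otherwise, all supplied elements belong to $\mathrm{ext}_t(q)$, and they include those demanded in Step 1. This proves (5).

**Step 3: thinning the pool.** For a value $v$, define a family $\mathrm{Near}(v)$ as follows. Follow fewer than $n$ edges from $v$, visiting only values with at most $S$ elements, and then delete at most $c$ elements from the value reached. We have $|\mathrm{Near}(v)|\le(S+1)^{n+c}$.

Let $U$ consist of $K_0$ and all crown values of pool members. Then $|U|\le(d+1)M$, so $\mathcal K=\bigcup_{v\in U}\mathrm{Near}(v)$ has at most $T$ members.

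Let $C\subseteq I$ contain one copy for each core demand. Apply Lemma 3.2 with $X_i(q)=\mathrm{ext}_{t_{\{i\}}}(q)$, so that $X_A(q)=\mathrm{ext}_{t_A}(q)$. By (3), the resulting set $A$ has at most $B$ members. Thus $t_A$ is an extension of $\mathcal T$, and $|\mathrm{ext}_{t_A}(q)|\le S$. Now (2) and (5) give
$$\mathrm{ext}_{t_A}(q)=\mathrm{ext}_t(q)\quad\text{or}\quad\mathrm{ext}_{t_A}(q)\notin\mathcal K.\tag{6}$$

We deduce that
$$\mathrm{val}_{t_A}(q,o)\in U\ \Longrightarrow\ \mathrm{val}_{t_A}(q,o)=\mathrm{val}_t(q,o).\tag{7}$$
Indeed, let $p$ be reachable from $q$ by zero or more local rules. It is reachable in fewer than $n$ steps, so $\mathrm{ext}_{t_A}(p)\in\mathrm{Near}(\mathrm{val}_{t_A}(q,o))\subseteq\mathcal K$. By (6), $\mathrm{ext}_{t_A}(p)=\mathrm{ext}_t(p)$. The pairs $(\mathrm{val}_{t_A}(p,o),\mathrm{val}_t(p,o))$ for all such $p$, together with the identity, therefore form a bisimulation. This proves (7).

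**Step 4: $t_A$ is a copy of $t$.** The maps of the members of $A$ combine into a map $h$ on all nodes of $t_A$ of depth at most $d$. We prove (4) for all pairs $(q,z)$ down to that depth. Suppose $\mathrm{new}(\pi)=\mathrm{new}(\pi')$.

- If both lie in the same member, (4) holds because that member is a copy.
- If they lie in different members, both are unchanged by separation.
- If $\pi$ is at the root and $\pi'$ lies in a member, then $\pi$ is unchanged by (7). So $\mathrm{new}(\pi')$ is a root value of $t$, and $\pi'$ is unchanged by separation.

Any failure of (4) therefore involves two root positions $(q,o)$ and $(q',o)$. Choose a failure whose old values have least level $r$. Let $a{:}v$ be the separating element fixed in Step 1, say of $\mathrm{val}_t(q,o)$.

In $t_A$, the pair $(q,o)$ has an $a$-successor $\rho$ with $\mathrm{old}(\rho)=v$. It comes from the member of $C$ covering the core demand, or else from a local rule. Since the new root values are equal, $(q',o)$ has an $a$-successor $\rho'$ with $\mathrm{new}(\rho')=\mathrm{new}(\rho)$.

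As $h$ preserves labelled edges, $a{:}\mathrm{old}(\rho')$ is an element of $\mathrm{val}_t(q',o)$. Hence $\mathrm{old}(\rho)\not\sim_r\mathrm{old}(\rho')$. This is a failure of (4) of smaller level, a contradiction.

So $t_A$ is a copy of $t$. It covers $w$ by the choice of $C$. Its changed values avoid $K_0$ at the root by (7), and they avoid $K_j$ at depth $j\ge1$ by Step 2.

**Step 5: returning to $\mathcal T$.** The set $\bigcup_jK_j$ has at most $d^2M$ members. By Proposition 3.4, $t_A$ has a variant $t'\in\mathcal T$ whose changed values avoid this set. By composition, $t'$ is a copy of $t$ covering $w$. At each position, its value either equals that of $t_A$ or lies outside every $K_j$. Thus $t'$ has the required properties. ∎

### 3.5. Decidability

**Theorem 3.6 (Test set).** *Two states of a rule system have equal root values on all graphs if and only if they have equal root values on all trees in $\mathcal T$.*

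*Proof.* If they differ on a graph, they differ on a tree by Lemma 2.5. That tree has a copy in $\mathcal T$ by Proposition 3.5. They differ on the copy by (4). The converse is trivial. ∎

Theorem A follows from Lemma 2.4, Proposition 3.4 and Theorem 3.6, because $S=N^{O(d)}$. Equivalence is thus in 2-EXPTIME, and in EXPTIME for each fixed lookahead.

**Remark 3.7.** Hamana et al. prove that two single-rooted terms are bisimilar exactly when their axioms derive the equation between them. Hence every equivalence of productive queries reduces effectively to finitely many theorems $F(t)=G(t)$ of their logic.

**Corollary 3.8.** *Equivalence of compositions of productive queries is decidable. In particular, one can decide whether two such queries commute, and whether one is a left inverse of the other.*

*Proof.* Rule systems compose. On pairs of states, put $(q',q)\xrightarrow{u_1\cdots u_m/b}(p',p)$ whenever the outer system has $q'\xrightarrow{a_1\cdots a_m/b}p'$ and the inner one has $q\xrightarrow{u_1/a_1}\cdots\xrightarrow{u_m/a_m}p$. For $m=0$, the latter means $p=q$. This system generates the composite graph, and its lookahead is at most the product of the two lookaheads. Apply Theorem 3.6 to the disjoint union of the systems to be compared. ∎

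**Remark 3.9 (Label variables).** Theorem A also covers infinite label sets, with finitely many named labels and a default clause that may output the label $\ell$ it reads.

Use the named labels and two new ones, $*$ and $\mathsf{lab}$. Add $\mathit{id}$ and $\mathit{code}(\mathsf{lab}{:}t)=\mathsf{lab}{:}\mathit{id}(t)$. Let the original functions ignore $\mathsf{lab}$. For $*$, use the default clause with each $\ell{:}s$ replaced by $*{:}(\mathit{code}(t)\cup s)$.

Decode an input by giving each $*$-edge into $z$ a label that names the value $\mathit{code}(z)$, and then deleting the $\mathsf{lab}$-edges. The new output is an injective encoding of the original output on the decoded input. Every original input arises by decoding, up to bisimilarity and renaming of unnamed labels. So the translation preserves equivalence, inequivalence and lookahead.

## 4. Undecidability for Unproductive Recursion

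We now drop productivity. We first simulate a counter machine on acyclic inputs, and then add tests that stop cyclic inputs from producing false counterexamples.

A two-counter machine has a finite set $\Sigma$ of transitions. Each has a source state, a target state, and an operation that increments, decrements or tests for zero one of the counters. A valid run starts in the initial state with both counters zero, keeps them nonnegative, and passes all its zero tests. It is $\Sigma^0_1$-complete whether the machine *halts*, meaning that some valid run reaches the final state (Minsky 1967). We may assume that the final state differs from the initial state and can only be reached with both counters zero.

Fix such a machine, and let $L=\Sigma\cup\{\mathsf{next},\mathsf a,\mathsf1,\mathsf2,\mathsf3\}$.

### 4.1. Numerals

Define the UnCAL terms
$$x^+=x\cup\mathsf a{:}x,\qquad Z(x)=\mathsf{cycle}(x\cup\mathsf a{:}\&).$$
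Thus $Z(x)$ is the unique value $z$ with $z=x\cup\mathsf a{:}z$. Write $x+m$ for $m$ applications of $(-)^+$ to $x$. Put $N_j=\{\}+j$ and $Z_j=Z(N_j)$. Then
$$N_j=\{\mathsf a{:}N_i\mid i<j\},\qquad N_i\cup N_j=N_{\max(i,j)}.$$

Define $\mathit{ht}(\tau{:}t)=\mathit{ht}(t)^+$ for $\tau\in\Sigma$. We apply a function to a node by regarding that node as the root. Then $\mathit{ht}(z)$ consists of the elements $\mathsf a{:}\mathit{ht}(z')$ with $z'$ reachable from $z$ by a nonempty $\Sigma$-path.

Say that $z$ has *height* $j$ if its longest $\Sigma$-path has length $j$. In this case $\mathit{ht}(z)=N_j$.

**Lemma 4.1.** *If $\mathit{ht}(z)$ contains none of $\mathsf a{:}N_j,\ \mathsf a{:}Z_0,\dots,\mathsf a{:}Z_j$, then $z$ has height at most $j$.*

*Proof.* Consider only $\Sigma$-edges. Suppose that $z$ reaches a cycle. Choose a reachable node $y$ on a cycle such that every cycle reachable from $y$ lies in the strongly connected component of $y$.

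All nodes of this component have the same descendants, and hence the same value of $\mathit{ht}$. The other descendants of $y$ reach no cycle, and their heights form a possibly empty interval $\{0,\dots,i-1\}$. Thus $\mathit{ht}(y)=N_i\cup\mathsf a{:}\mathit{ht}(y)=Z_i$.

It follows that $\mathit{ht}(z)$ contains $\mathsf a{:}Z_i$ and includes $N_i$. The first fact excludes $i\le j$, and the second excludes $i>j$. So $z$ reaches no cycle. Its height is at most $j$ because $\mathsf a{:}N_j\notin\mathit{ht}(z)$. ∎

### 4.2. Simulating the machine on acyclic inputs

**Lemma 4.2.** *One can construct a query $\mathit{bd}$, depending only on the part of the input reachable by $\Sigma$-edges, such that:*

1. *If the machine halts, then $\mathsf a{:}\mathit{ht}(t)\notin\mathit{bd}(t)$ for some $\Sigma$-labelled path $t$.*
2. *Otherwise, $\mathsf a{:}\mathit{ht}(z)\in\mathit{bd}(z)$ for every node $z$ of finite height.*

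*Proof.* We build an automaton over $\Sigma$ with weights in $\{0,1,2\}$. Let $\Delta_i(\tau)$ be the effect of $\tau$ on counter $i$.

- A sink loops on every letter with weight $1$.
- The non-final machine states follow the machine's control flow with weight $1$. A letter with the wrong source leads to the sink with weight $1$. A letter with the right source and the final target leads to the sink with weight $0$.
- For $i=1,2$, a state $P_i$ loops with weight $1+\Delta_i(\tau)$. On a zero test of counter $i$, it may also enter the sink with weight $1$.
- For $i=1,2$, a state $R_i$ loops with weight $1-\Delta_i(\tau)$. On any letter, it may also enter the sink with weight $1$.

Let $W_r(w)$ be the largest weight of a run from state $r$ on the word $w$. Put
$$W(w)=\max\bigl(W_{\mathrm{init}}(w)+1,\ W_{P_1}(w),\ W_{P_2}(w),\ W_{R_1}(w),\ W_{R_2}(w)\bigr).$$
The states enforce the following conditions.

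- $W_{\mathrm{init}}(w)+1\le|w|$ exactly when a prefix of $w$ follows the control flow into the final state.
- $W_{R_i}(w)\le|w|$ exactly when counter $i$ never becomes negative.
- $W_{P_i}(w)\le|w|$ exactly when counter $i$ is nonpositive at each of its zero tests and at the end.

Hence the machine halts if and only if $W(w)\le|w|$ for some $w$.

Let $g_r(\tau{:}t)$ be the union of the terms $g_{r'}(t)+m$ over all $\tau$-transitions from $r$ to $r'$ of weight $m$. Put
$$\mathit{bd}(t)=g_{\mathrm{init}}(t)^+\cup g_{P_1}(t)\cup g_{P_2}(t)\cup g_{R_1}(t)\cup g_{R_2}(t).$$
Weights are nonnegative and every state has a transition on every letter, so $W_r$ does not decrease when a word is extended. Induction on height shows that, for a node $z$ of finite height, $\mathit{bd}(z)=N_m$, where $m$ is the maximum of $W(w)$ over the $\Sigma$-paths $w$ from $z$.

For (1), take a path spelling a word with $W(w)\le|w|$. For (2), apply $W(w)>|w|$ to a longest path from $z$. ∎

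### 4.3. Making cycles harmless

We represent a condition by a pair of values $\sigma=(\sigma^0,\sigma^1)$, which *passes* if $\sigma^0\ne\sigma^1$. For example,
$$\mathrm{out}(y,x)=(x,\ x\cup\mathsf a{:}y)$$
passes exactly when $\mathsf a{:}y\notin x$. For $b\in\{0,1\}$, define
$$\mathrm{all}^b(\sigma_1,\sigma_2,\sigma_3)=\bigcup_{\substack{b_1,b_2,b_3\in\{0,1\}\\ b_1+b_2+b_3\equiv b\ (\mathrm{mod}\ 2)}}\mathsf a{:}\{\mathsf1{:}\sigma_1^{b_1},\ \mathsf2{:}\sigma_2^{b_2},\ \mathsf3{:}\sigma_3^{b_3}\}.$$

**Lemma 4.3.** *If all three $\sigma_i$ pass, then $\mathrm{all}^0\ne\mathrm{all}^1$. If $\sigma_i^0\sim_r\sigma_i^1$ for some $i$, then $\mathrm{all}^0\sim_r\mathrm{all}^1$.*

*Proof.* In the first case, the summand indexed by $(0,0,0)$ equals no other summand. In the second, flipping $b_i$ matches the even summands with the odd ones. ∎

We shall require a counterexample to contain a $\mathsf{next}$-path whose heights start at zero and increase by at most one per step. Along this path, the values $Z_0,Z_1,\dots$ are excluded in turn. Add the clauses
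$$\begin{aligned}
\mathit{nx}(\mathsf{next}{:}t)&=\mathit{ht}(t),\\
\mathit{ds}(\mathsf{next}{:}t)&=\mathit{ht}(t)\cup\mathit{ds}(t),\\
u^b(\mathsf{next}{:}t)&=\mathsf a{:}\{\mathsf1{:}\mathrm{out}^b(\mathit{ht}(t),\mathit{bd}(t)),\ \mathsf2{:}\mathrm{step}^b(\mathit{ht}(t)^+,t)\},
\end{aligned}$$
where $\mathrm{step}^b$ abbreviates
$$\mathrm{step}^b(y,t)=\mathrm{all}^b\bigl(\mathrm{out}(y,\mathit{nx}(t)),\ \mathrm{out}(Z(y),\mathit{ds}(t)),\ (u^0(t),u^1(t))\bigr).$$
Every right-hand side is an UnCAL term in recursive calls on $t$, so this is a program in the sense of Definition 2.1. Define the queries
$$F^b(t)=\mathrm{step}^b(N_0,t).$$

**Proposition 4.4.** *If the machine halts, then $F^0$ and $F^1$ differ on a tree. Otherwise, they agree on every graph.*

*Proof.* Suppose that the machine halts, and let the path in Lemma 4.2(1) have length $m$. Form a $\mathsf{next}$-path $z_{-1},z_0,\dots,z_m$, rooted at $z_{-1}$. Attach a $\Sigma$-path of length $j$ to each $z_j$ with $j\ge0$, using the given path at $z_m$.

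For $0\le j\le m$, we have $\mathit{nx}(z_{j-1})=N_j$, and $\mathit{ds}(z_{j-1})$ is a numeral. So both $\mathrm{out}$ tests in $\mathrm{step}(N_j,z_{j-1})$ pass. The values $u^0(z_{m-1})$ and $u^1(z_{m-1})$ differ in their first component. By Lemma 4.3, the difference propagates through the second components to $z_{m-2},\dots,z_{-1}$, and then to $F^0$ and $F^1$.

Now suppose that the machine does not halt, and fix any input graph. Call a node $z$ *$j$-safe* if
$$\mathsf a{:}N_j\notin\mathit{nx}(z)\qquad\text{and}\qquad\mathsf a{:}Z_i\notin\mathit{ds}(z)\ \text{ for all }i\le j.$$
We prove by induction on $r$ that $u^0(z)\sim_r u^1(z)$ for all $j$ and all $j$-safe nodes $z$. The case $r=0$ is trivial.

Assume the claim for $r$. Let $z$ be $j$-safe, and let $z\xrightarrow{\mathsf{next}}z'$. The value $\mathit{ht}(z')$ is included in both $\mathit{nx}(z)$ and $\mathit{ds}(z)$. By Lemma 4.1, $z'$ has some height $i\le j$. By Lemma 4.2(2), the first components that $z'$ contributes to $u^0(z)$ and $u^1(z)$ are equal.

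The second components are $\mathrm{step}^0(N_{i+1},z')$ and $\mathrm{step}^1(N_{i+1},z')$. If one of their two $\mathrm{out}$ tests fails, they are equal by Lemma 4.3. If both pass, then $z'$ is $(i+1)$-safe: the tests exclude $N_{i+1}$ and $Z_{i+1}$, and the inclusion $\mathit{ds}(z')\subseteq\mathit{ds}(z)$ excludes $Z_0,\dots,Z_i$. The induction hypothesis and Lemma 4.3 then relate the second components by $\sim_r$.

This holds for every $\mathsf{next}$-successor $z'$, so $u^0(z)\sim_{r+1}u^1(z)$. We conclude that $u^0(z)=u^1(z)$ at every $j$-safe node.

At the root, either an $\mathrm{out}$ test of $\mathrm{step}(N_0,o)$ fails, or the root is $0$-safe. In both cases, Lemma 4.3 gives $F^0(o)=F^1(o)$. ∎

Inequivalence is recursively enumerable, since one can enumerate inputs and compare finite outputs. Together with Proposition 4.4, this proves Theorem B.

**Corollary 4.5 (Incompleteness).** *No recursively enumerable proof system is both sound and complete for the equivalence of UnCAL queries.*

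*Proof.* Such a system would make a $\Pi^0_1$-complete problem recursively enumerable. ∎

## 5. Discussion: Variations of UnCAL and Remaining Questions

We close by indicating where the hypotheses matter and what is left open.

- *How about ordered branches?* With ordered branches, cycle-free clauses and tree inputs, a program is a deterministic top-down transducer into bracketed strings. Equivalence is then decidable without productivity, by Seidl et al. (2018). Section 4.2 uses no cycles in its clauses. Its undecidability comes from the set-like laws of union.

- *Which unproductive programs are tractable?* A query that collects subgraphs at arbitrary depth is unproductive, so Theorem A does not cover it. Our undecidability proof also feeds the results of such searches back into newly built edges at every recursive step. We do not know whether forbidding this feedback restores decidability.

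- *How about nested recursion and emptiness tests?* Full UnCAL permits emptiness tests and nested recursions that refer to several input nodes. Theorem B applies to it immediately. We have proved Theorem A only for the programs of Definition 2.1, their compositions, and label variables.

- *Is the complexity optimal?* We give no matching lower bound. The second exponential comes from the size of a crown of depth $d$, and we do not know whether it is necessary.
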